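\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\setcitestyle{round}
\usepackage[letterpaper]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}

\begin{document}

\title{The incompatibility of support monotonicity with EJR+ and with perfect representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every sufficiently large number of seats, no approval-based committee method satisfies both the proportionality axiom EJR+ and support monotonicity (if all candidates in a set $G$ are elected, then they stay elected when a voter who approved none of them comes to approve all of them). The theorem allows arbitrary ties, assumes neither anonymity nor neutrality, and survives any constant additive relaxation of EJR+. We also prove that support monotonicity is compatible with perfect representation if and only if there are at most two seats. The second result settles a question of S\'anchez-Fern\'andez and Fisteus. The first answers their question about extended justified representation (EJR) for the strengthening EJR+, though not for EJR itself.
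\end{abstract}

\section{Introduction}\label{Intro}

When a committee is elected from approval ballots, we would like large groups of like-minded voters to be \textit{represented}, and we would like a winning slate not to be \textit{harmed by new support}. In this note, we show that these two aims conflict. The second aim was formalized by \citet{SF2019} as \textit{strong support monotonicity without population increase}, which we simply call \textit{support monotonicity}: if a set $G$ of candidates is elected, and a voter who approved no member of $G$ adds all of $G$ to her ballot, then $G$ is still elected (see also \citealt{LS2023}). For the first aim, we consider two axioms. One is \textit{EJR+} (\citealt{BP2023}), a strengthening of \textit{extended justified representation} (EJR) (\citealt{Aziz2017}): if a group deserves $\ell$ seats by its size and agrees on some unelected candidate, then someone in the group approves at least $\ell$ winners. It is satisfied by Proportional Approval Voting (PAV) and by the Method of Equal Shares (\citealt{PS2020}, \citealt{BP2023}). The other is \textit{perfect representation} (\citealt{SFetal2017}): whenever the voters can be divided into groups of equal size, one for each seat, that approve distinct candidates, the elected committee must admit such a division.

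\citet{SF2019} showed that EJR is compatible with two related monotonicity axioms, both satisfied by PAV. One only requires that \textit{some} member of $G$ stay elected, and the other lets a \textit{new} voter approve exactly $G$. They left open whether support monotonicity itself is compatible with EJR or with the weaker axiom of proportional justified representation (PJR), and they asked for a method satisfying support monotonicity and perfect representation. We show that with three or more seats, no method of the latter kind exists (Theorem~\ref{PRThm}). Our main result is that with many seats, no method satisfies support monotonicity and EJR+ either (Theorem~\ref{MainThm}), even if EJR+ is weakened by an additive constant (Theorem~\ref{AddThm}). Thus, the failure of support monotonicity by the standard EJR+ methods cannot be repaired by changing how they break ties or fill leftover seats, or by passing to any other EJR+ method. Our proofs do not decide the question for EJR or PJR themselves.

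\section{Setup}

Fix a positive integer $k$, the number of seats. Given a nonempty finite set $N$ of $n$ voters and a finite set $C$ of at least $k$ candidates, a \textit{profile} $\mathbf{P}$ assigns to each $i\in N$ a set $\mathbf{P}(i)\subseteq C$ of approved candidates. A \textit{committee} is a set $W\subseteq C$ with $|W|=k$. The \textit{utility} of voter $i$ for $W$ is $u_i=|\mathbf{P}(i)\cap W|$, where $\mathbf{P}$ and $W$ will be clear from context. The \textit{quota} is $q=n/k$.

A committee $W$ \textit{provides EJR+} in $\mathbf{P}$ if for every $c\in C\setminus W$, positive integer $\ell$, and set $S$ of at least $\ell q$ voters who all approve $c$, there is an $i\in S$ with $u_i\geq \ell$. (EJR imposes the same conclusion, but on groups of at least $\ell q$ voters who approve $\ell$ common candidates.) A committee $W$ \textit{provides perfect representation} in $\mathbf{P}$ if $N$ can be partitioned into sets $N_w$ for $w\in W$ such that $|N_w|=q$ and every voter in $N_w$ approves $w$.

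A \textit{$k$-seat method} is a function $F$ assigning to each profile $\mathbf{P}$ a nonempty set $F(\mathbf{P})$ of committees, which are tied for winning. A method that never has ties is a special case.

\begin{definition}\label{AxDef} Let $F$ be a $k$-seat method.
\begin{enumerate}
\item\label{SM} $F$ satisfies \textit{support monotonicity} if the following hold whenever $G$ is a nonempty set of at most $k$ candidates, $i$ is a voter with $\mathbf{P}(i)\cap G=\varnothing$, and $\mathbf{P}'$ results from $\mathbf{P}$ by adding $G$ to the ballot of $i$:
\begin{enumerate}[label=(\alph*)]
\item if some committee in $F(\mathbf{P})$ contains $G$, then some committee in $F(\mathbf{P}')$ contains $G$;
\item if every committee in $F(\mathbf{P})$ contains $G$, then every committee in $F(\mathbf{P}')$ contains $G$.
\end{enumerate}
\item $F$ satisfies \textit{EJR+} if for every $\mathbf{P}$, each committee in $F(\mathbf{P})$ provides EJR+ in $\mathbf{P}$.
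\item $F$ satisfies \textit{perfect representation} if for every $\mathbf{P}$ in which some committee provides perfect representation, each committee in $F(\mathbf{P})$ does so.
\end{enumerate}
\end{definition}

Taken alone, each axiom in Definition~\ref{AxDef} is satisfiable. Electing $k$ candidates with the most approvals satisfies support monotonicity, PAV satisfies EJR+, and the method of \citet{Monroe1995} satisfies perfect representation. Nor does new support for the members of a committee ever make that committee unacceptable. A committee that provides EJR+ still does so after its members gain approvals (\citealt{DP2026}), and the same is evident for perfect representation. The conflict we find is of another kind: one profile can be reached from several others, each of which obliges the method to keep a different slate.

Both impossibility proofs first determine some winners from the representation axiom and then carry those winners along a sequence of profiles, a pattern familiar from single-winner voting (\citealt{Moulin1988}, \citealt{Holliday2026}). To allow for ties, we follow only the following candidates.

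\begin{definition} The set of \textit{sure winners} of $\mathbf{P}$ under $F$ is $\mathrm{Sure}_F(\mathbf{P})=\bigcap_{W\in F(\mathbf{P})}W$.
\end{definition}

\begin{lemma}\label{UnionLem} Let $F$ satisfy part (b) of support monotonicity. Let $\mathbf{P}_0$ be a profile, $V_1,\dots,V_r$ pairwise disjoint sets of voters, and $G_1,\dots,G_r$ nonempty sets of candidates such that in $\mathbf{P}_0$, no voter in $V_j$ approves a member of $G_j$. Let $\mathbf{P}^*$ result from $\mathbf{P}_0$ by adding $G_l$ to every ballot in $V_l$ for all $l$, and let $\mathbf{P}_j$ result from doing so for all $l\neq j$. If $G_j\subseteq \mathrm{Sure}_F(\mathbf{P}_j)$ for every $j$, then $G_1\cup\dots\cup G_r\subseteq \mathrm{Sure}_F(\mathbf{P}^*)$.
\end{lemma}

\begin{proof} Fix $j$. Since $G_j$ is contained in a committee, $|G_j|\leq k$. The voters in $V_j$ have the same ballots in $\mathbf{P}_j$ as in $\mathbf{P}_0$, so they approve no member of $G_j$. Add $G_j$ to their ballots one voter at a time. By (b), the members of $G_j$ are sure winners after each step, and the last profile is $\mathbf{P}^*$.\end{proof}

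The next lemma is a shifted form of the bound on average utility in \citealt{SFetal2017} (see \citealt{BP2023} for EJR+). We give the short argument. Write $z^+=\max(z,0)$.

\begin{lemma}\label{AvgLem} Let $W$ provide EJR+ in $\mathbf{P}$, let $m>t\geq 0$ be integers, and let $S$ be a set of $mq$ voters who all approve some $c\notin W$. Then
\[\sum_{i\in S}(u_i-t)^+> q\binom{m-t}{2}.\]
\end{lemma}

\begin{proof} For each $\ell\in\{t+1,\dots,m\}$, fewer than $\ell q$ voters in $S$ have utility less than $\ell$, by EJR+. Hence more than $(m-\ell)q$ voters in $S$ have utility at least $\ell$. Summing over $\ell$ counts each $i\in S$ at most $(u_i-t)^+$ times, and $\sum_{\ell=t+1}^m(m-\ell)=\binom{m-t}{2}$.\end{proof}

\section{Results}

\begin{theorem}\label{MainThm} For each $k\geq 10^{15}$, there is no $k$-seat method satisfying EJR+ and support monotonicity.
\end{theorem}

Here is the idea. Some of the voters form a grid with many coordinates, and each coordinate $j$ has a candidate $c_j$ approved by one slice of the grid. Ordinarily $c_j$ is dispensable, since its supporters can be represented by candidates belonging to other coordinates. But coordinate $j$ also has teams of voters whose claims use up most of the seats due to the grid, and what remains is too little to represent the supporters of $c_j$ in this indirect way. The claims of a coordinate's teams can be switched off by having them approve a large set $U$, which then absorbs the seats due to them. When only coordinate $j$ is switched on, $U\cup\{c_j\}$ must be elected. Switching off coordinate $j$ as well leads to the same profile for every $j$, and there are too many candidates $c_j$ to fit.

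\begin{proof} Let
\[M=20000,\qquad R=1433M+1,\qquad k_0=32M+1400MR,\qquad q=(8M)^{R-1}.\]
Then $k_0<10^{15}\leq k$. The profile $\mathbf{P}_0$ has three kinds of voters.
\begin{itemize}
\item For each point $x\in\{0,\dots,8M-1\}^R$, there are four \textit{grid voters} located at $x$. For $j\in\{1,\dots,R\}$ and $f\in\{0,\dots,8M-1\}$, the \textit{block} $B_{j,f}$ consists of the $4q$ grid voters with $x_j=f$.
\item For each $j\in\{1,\dots,R\}$ and $a\in\{1,\dots,7M\}$, there is a \textit{team} $T_{j,a}$ of $200q$ voters. Let $V_j=\bigcup_a T_{j,a}$, so $|V_j|=1400Mq$.
\item There are $k-k_0$ \textit{padding groups} of $q$ voters each.
\end{itemize}
Thus $n=32Mq+1400MRq+(k-k_0)q=kq$, so $q$ is indeed the quota. The candidates and their supporters are listed in Figure~\ref{CandFig}. We say that $c_j$ and the members of the sets $Z_{j,a,f}$ \textit{belong to coordinate $j$}. Since $|Z_{j,a,f}|>k$, every committee omits a member of each $Z_{j,a,f}$. Also note that
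\begin{equation}\label{Room} k_0-|U|=1433M=R-1.\end{equation}

\begin{figure}[h]
\begin{center}
\begin{tabular}{lll}
candidates & number & approved in $\mathbf{P}_0$ by exactly\\
\hline
$c_j$ & one for each $j$ & $B_{j,0}$\\
$Z_{j,a,f}$ & $k+1$ for each $j$, $a$, and $f\neq 0$ & $T_{j,a}\cup B_{j,f}$\\
$U$ & $1400M(R-1)-M$ & no one\\
padding candidates & one for each padding group & that group
\end{tabular}
\end{center}
\caption{the candidates in the proof of Theorem~\ref{MainThm}.}\label{CandFig}
\end{figure}

Let $G_j=U\cup\{c_j\}$. No voter in $V_j$ approves a member of $G_j$ in $\mathbf{P}_0$, so we may define $\mathbf{P}_1,\dots,\mathbf{P}_R$ and $\mathbf{P}^*$ as in Lemma~\ref{UnionLem}. We claim that if $W$ provides EJR+ in $\mathbf{P}_j$, then $G_j\subseteq W$.

Fix such $j$ and $W$. All ballots and utilities below are those of $\mathbf{P}_j$. Let
\[d=|U\setminus W|,\qquad y_a=\Big|W\cap\bigcup_{f\neq 0}Z_{j,a,f}\Big|,\qquad Y=\sum_a y_a,\]
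and let $O$ be the set of members of $W$ that belong to coordinates other than $j$. By EJR+ with $\ell=1$, $W$ contains all the padding candidates. So by \eqref{Room},
\begin{equation}\label{Budget} Y+|O|\leq 1433M+d.\end{equation}
Among the grid voters, each member of $O$ is approved by exactly one block $B_{l,f'}$ with $l\neq j$. That block contains exactly the fraction $1/(8M)$ of each block $B_{j,f}$. Hence for every $f$,
\begin{equation}\label{Avg} \text{a voter in $B_{j,f}$ approves, on average, exactly $|O|/(8M)$ members of $O$.}\end{equation}

\textit{Step 1: $y_a\geq 200$ for every $a$.} The $200q$ voters in $T_{j,a}$ all have utility $y_a$, and they all approve an unelected member of $Z_{j,a,1}$. So EJR+ gives $y_a\geq 200$. Then $Y\geq 1400M$, and \eqref{Budget} yields $|O|\leq 33M+d$.

\textit{Step 2: $U\subseteq W$.} Suppose $d\geq 1$. The set $S=\bigcup_{l\neq j}V_l$ has $(|U|+M)q$ voters, all of whom approve the candidates in $U\setminus W$. Let $t=|U|-d+1$. A voter $i\in T_{l,a}$ with $l\neq j$ approves exactly $U$, $c_l$, and the sets $Z_{l,a,f}$. So $(u_i-t)^+$ is at most $|W\cap\bigcup_{f\neq0} Z_{l,a,f}|$. Each member of $O$ is counted in this way for at most one team, so
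\[\sum_{i\in S}(u_i-t)^+\leq 200q|O|\leq q(6600M+200d).\]
On the other hand, Lemma~\ref{AvgLem} with $m=|U|+M$ shows that this sum exceeds
\[q\binom{M+d-1}{2}\geq q\cdot\frac{M}{2}(M+d-2)=q(9999M+10000d),\]
which is a contradiction. Thus $d=0$. In particular, $|O|\leq 33M$ and $Y\leq 1433M$.

\textit{Step 3: $y_a\geq 203$ for every $a$.} Since $1433M/(8M-1)<180$, there is an $f\neq 0$ such that $W$ contains fewer than $180$ members of $\bigcup_a Z_{j,a,f}$. By \eqref{Avg}, the voters in $B_{j,f}$ approve on average at most $33/8<5$ members of $O$, so fewer than a quarter of them approve $20$ or more. They approve no members of $W$ outside $O\cup\bigcup_a Z_{j,a,f}$. Hence there is a set $B'\subseteq B_{j,f}$ of $3q$ voters whose utilities are less than $200$. For any $a$, the $203q$ voters in $T_{j,a}\cup B'$ all approve an unelected member of $Z_{j,a,f}$. By EJR+, one of them has utility at least $203$. This voter is not in $B'$, so $y_a\geq 203$. Then $Y\geq 1421M$, and \eqref{Budget} yields $|O|\leq 12M$.

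\textit{Step 4: $c_j\in W$.} Suppose not. Then the only members of $W$ approved by voters in $B_{j,0}$ are in $O$. By \eqref{Avg}, the total utility of these $4q$ voters is at most $4q\cdot 12/8=6q$. But they all approve $c_j$, so Lemma~\ref{AvgLem} with $m=4$ and $t=0$ shows that their total utility exceeds $6q$. This contradiction proves the claim.

Now suppose $F$ satisfies EJR+ and support monotonicity. By the claim, $G_j\subseteq \mathrm{Sure}_F(\mathbf{P}_j)$ for every $j$. So by Lemma~\ref{UnionLem}, each committee in $F(\mathbf{P}^*)$ contains $U\cup\{c_1,\dots,c_R\}$, which has $k_0+1$ members by \eqref{Room}. By EJR+, it also contains the $k-k_0$ padding candidates. This is impossible for a committee of size $k$.\end{proof}

\begin{remark}\label{MainRem} The proof uses only part (b) of support monotonicity. It therefore applies to lotteries over committees, by taking $F(\mathbf{P})$ to be the support of the lottery (cf.~\citealt{Holliday2026}). If $k\geq 10^{15}$ and a probabilistic method always elects a committee providing EJR+, then there is a case in which a set $G$ is elected with probability $1$, a voter who approved no member of $G$ adds $G$ to her ballot, and the probability that $G$ is elected falls below $1$. We have made no attempt to minimize the number of seats.

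The proof does not extend as it stands to EJR. Steps 1 and 3 involve groups with many common candidates, so EJR suffices for them. But Steps 2 and 4 apply the axiom with $\ell$ larger than the number of candidates that the group approves in common. For instance, replacing one member of $U$ by a candidate $c_l$ with $l\neq j$ leaves the voters in $V_l$ with utility $|U|$, and this satisfies EJR for every group that meets $V_l$ and has only $U$ in common. Whether EJR is compatible with support monotonicity remains open.
\end{remark}

The impossibility does not depend on insisting on the last few representatives of a group. For an integer $\Delta\geq 0$, define \textit{EJR+ up to $\Delta$} by replacing the conclusion $u_i\geq\ell$ in the definition of EJR+ by $u_i\geq \ell-\Delta$.

\begin{theorem}\label{AddThm} For each integer $\Delta\geq 0$ and all sufficiently large $k$, there is no $k$-seat method satisfying EJR+ up to $\Delta$ and support monotonicity.
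\end{theorem}

\begin{proof} Under the weaker axiom, Lemma~\ref{AvgLem} holds with $\binom{m-t-\Delta}{2}$ in place of $\binom{m-t}{2}$, provided $m>t+\Delta$. Indeed, for each $\ell\in\{t+\Delta+1,\dots,m\}$, more than $(m-\ell)q$ voters in $S$ have utility at least $\ell-\Delta$, and we sum over $\ell$ as before.

We rescale the construction for Theorem~\ref{MainThm}. Let $\beta=3\Delta+1$ and
\[M=20000\beta^2,\qquad R=(1432\beta+1)M+1,\qquad k_0=32\beta M+1400\beta MR,\qquad q=(8M)^{R-1}.\]
Put $4\beta$ voters at each grid point and $200\beta q$ voters in each team, and let $|U|=1400\beta M(R-1)-M$. Then $k_0-|U|=R-1$ again. For $k\geq k_0+\Delta+1$, write $k-k_0=p$. In place of the padding groups, use one group of $pq$ voters who approve only $p$ padding candidates. We first treat a small complication: the weaker axiom only guarantees that $p-\Delta$ of these candidates are elected. To absorb this, replace $M$ by $M+\Delta$ in the last term of the formula for $|U|$ when counting available seats, or equivalently proceed as follows. Keep $U$ as defined, allow for $\Delta$ additional seats in \eqref{Budget}, and use $R+\Delta$ coordinates instead of $R$, adjusting $k_0$, $q$, and $|U|$ to the new number of coordinates. Explicitly, the final parameters are
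\[R=(1432\beta+1)M+\Delta+1,\qquad k_0=32\beta M+1400\beta MR,\qquad q=(8M)^{R-1},\]
\[|U|=1400\beta M(R-1)-M+\Delta,\]
with $k\geq k_0$, $p=k-k_0$, and the sets $Z_{j,a,f}$, $G_j$, and profiles $\mathbf{P}_j$, $\mathbf{P}^*$ defined as before. Thus $n=kq$ and $k_0-|U|=(1432\beta+1)M-\Delta$. Any committee providing EJR+ up to $\Delta$ in $\mathbf{P}_j$ or $\mathbf{P}^*$ contains at least $p-\Delta$ padding candidates, so it has at most $(1432\beta+1)M<R$ seats for candidates belonging to coordinates, plus one for each omitted member of $U$.

Fix $j$ and such a committee $W$ in $\mathbf{P}_j$. Then \eqref{Avg} is unchanged, and \eqref{Budget} becomes
\[Y+|O|\leq (1432\beta+1)M+d.\]
The four steps now read as follows.

\textit{Step 1.} We obtain $y_a\geq 200\beta-\Delta$, so $|O|\leq (32\beta+1+7\Delta)M+d\leq 35\beta M+d$.

\textit{Step 2.} Suppose $d\geq 1$. The set $S=\bigcup_{l\neq j}V_l$ has $(|U|+M-\Delta)q$ voters. With $t=|U|-d+1$, the sum $\sum_{i\in S}(u_i-t)^+$ is at most $200\beta q|O|\leq q(7000\beta^2M+200\beta d)$. But since $2\Delta+2\leq M/10$, it exceeds
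\[q\binom{M+d-1-2\Delta}{2}\geq q\cdot\frac{0.9M}{2}(0.9M+d)=q(8100\beta^2M+9000\beta^2d).\]
So $d=0$, $|O|\leq 35\beta M$, and $Y\leq 1433\beta M$.

\textit{Step 3.} For some $f\neq0$, $W$ contains fewer than $180\beta$ members of $\bigcup_aZ_{j,a,f}$. The voters in $B_{j,f}$ approve on average fewer than $5\beta$ members of $O$, so $3\beta q$ of them have utility less than $200\beta$. Adding these voters to $T_{j,a}$ and taking $\ell=203\beta$, we obtain $y_a\geq 203\beta-\Delta$, because $203\beta-\Delta>200\beta$. Hence $|O|\leq(11\beta+1+7\Delta)M$.

\textit{Step 4.} Suppose $c_j\notin W$. By \eqref{Avg}, the total utility of $B_{j,0}$ is at most
\[\frac{q}{2}\,\beta(11\beta+1+7\Delta)=\frac q2\,(120\Delta^2+76\Delta+12).\]
But it exceeds
\[q\binom{4\beta-\Delta}{2}=\frac q2\,(121\Delta^2+77\Delta+12),\]
which is a contradiction.

Thus $G_j\subseteq W$. By Lemma~\ref{UnionLem}, a method satisfying both axioms must elect $U$ and all $R$ candidates $c_j$ in $\mathbf{P}^*$, although fewer than $R$ seats are available for the latter.\end{proof}

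Finally, we turn to perfect representation. Here Lemma~\ref{UnionLem} gives an impossibility with three seats, nine voters, and five candidates, and the bound on the number of seats is exact.

\begin{theorem}\label{PRThm} There is a $k$-seat method satisfying perfect representation and support monotonicity if and only if $k\leq 2$. For $k\geq 3$, the impossibility holds for every fixed electorate of $kq$ voters with $q\geq 3$ an integer and every fixed set of at least $k+2$ candidates.
\end{theorem}

\begin{proof} Let $k\geq 3$ and $q\geq 3$, and suppose $F$ satisfies both axioms. Let $\mathbf{P}_0$ consist of the $3q$ voters in Figure~\ref{PRFig} together with $k-3$ padding groups of $q$ voters, each group approving only a padding candidate of its own. Any further candidates are approved by no one. Let $V_1=\{v_1\}$, $G_1=\{g,x\}$, $V_2=\{v_2\}$, and $G_2=\{g,y\}$, and define $\mathbf{P}_1$, $\mathbf{P}_2$, and $\mathbf{P}^*$ as in Lemma~\ref{UnionLem}. In each of these profiles, a committee providing perfect representation must contain the padding candidates and assign them their own groups. So we need only consider the other three seats.

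\begin{figure}[h]
\begin{center}
\begin{tabular}{ccccccc}
$v_1$ & $v_2$ & $v_3$ & $v_4$ & $q-2$ voters & $q-1$ voters & $q-1$ voters\\
\hline
$\{z\}$ & $\{z'\}$ & $\{z,y\}$ & $\{z',x\}$ & $\{z,z'\}$ & $\{g\}$ & $\{x,y\}$
\end{tabular}
\end{center}
\caption{the ballots of $\mathbf{P}_0$ in the proof of Theorem~\ref{PRThm}, omitting the padding groups.}\label{PRFig}
\end{figure}

In $\mathbf{P}_1$, voter $v_2$ approves $\{z',g,y\}$, and all other ballots are as in $\mathbf{P}_0$. Perfect representation requires $z$, on account of $v_1$, and $g$, on account of the voters who approve only $g$. Each of $z$ and $g$ has exactly $q$ supporters, all of whom must be assigned to it. This leaves $v_4$ and the $q-1$ voters with the ballot $\{x,y\}$, whose only common candidate is $x$. So exactly one committee provides perfect representation in $\mathbf{P}_1$, namely the one containing $z$, $g$, and $x$. Hence $G_1\subseteq \mathrm{Sure}_F(\mathbf{P}_1)$. By the symmetric argument, the only such committee in $\mathbf{P}_2$ is the one containing $z'$, $g$, and $y$, so $G_2\subseteq\mathrm{Sure}_F(\mathbf{P}_2)$.

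By Lemma~\ref{UnionLem}, each $W\in F(\mathbf{P}^*)$ contains $g$, $x$, and $y$. The committee found for $\mathbf{P}_1$ still provides perfect representation in $\mathbf{P}^*$, so $W$ must as well. Then $W$ consists of $g$, $x$, $y$, and the padding candidates. But the $q-2\geq 1$ voters with the ballot $\{z,z'\}$ approve none of these, which is a contradiction.

Now let $k\leq 2$. Following \citet{Monroe1995}, let the \textit{score} of a committee be the largest number of voters that can be assigned to members they approve, with at most $\lceil n/k\rceil$ voters per member. Let $F$ select all committees of maximal score. When $k$ divides $n$, a committee has score $n$ exactly when it provides perfect representation, so $F$ satisfies that axiom.

For support monotonicity, let $i$, $G$, $\mathbf{P}$, and $\mathbf{P}'$ be as in Definition~\ref{AxDef}. If $G=\{g\}$, then the scores of committees containing $g$ do not fall and all other scores are unchanged, which gives (a) and (b). Otherwise $|G|=k=2$, so $G$ is itself a committee. In an optimal assignment for $G$ in $\mathbf{P}$, voter $i$ is unassigned, so some member of $G$ has room for her. Hence the score of $G$ rises by $1$ in $\mathbf{P}'$, while no score rises by more than $1$. This again gives (a) and (b).\end{proof}

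\noindent Table~\ref{SummaryTable} collects what we have shown about the conflict described in Section~\ref{Intro}.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|lll}
 & representation axiom & number of seats & with support monotonicity\\
\hline
Theorem \ref{MainThm} & EJR+ & $k\geq 10^{15}$ & inconsistent\\
Theorem \ref{AddThm} & EJR+ up to $\Delta$ & $k$ large in terms of $\Delta$ & inconsistent\\
Theorem \ref{PRThm} & perfect representation & $k\geq 3$ & inconsistent\\
Theorem \ref{PRThm} & perfect representation & $k\leq 2$ & consistent
\end{tabular}
\end{center}
\caption{summary of the results. Each impossibility uses only part (b) of support monotonicity.}\label{SummaryTable}
\end{table}

\end{document}
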